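# The breakdown of photon blockade via a phase space calculus for the driven Jaynes–Cummings model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase diagram of the driven and damped Jaynes–Cummings model in the strong coupling limit $g/\kappa\to\infty$. At every fixed detuning, the stationary photon number stays bounded if the drive satisfies $2\mathcal E<g$, even where mean-field theory is bistable. It is of order $(g/\kappa)^2$ if $2\mathcal E>g$. The transition is of first order except at resonance. As the threshold is approached from below, the mean photon number diverges with exponent $2$, instead of the predicted exponent $1$. We illustrate the method by computing the lifetime of the metastable bright state.

**Contents.** 1 Introduction · 2 Phase space calculus · 3 Stationary states · 4 Properties of the classical flows · 5 The decay of the bright state

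## 1 Introduction

We study a two-level atom coupled to one mode of a cavity which is pumped by a laser and loses photons. The states are density matrices on $\ell^2(\mathbb N_0)\otimes\mathbb C^2$. In the frame rotating with the laser, they evolve according to

$$\dot\rho=-i[H,\rho]+\kappa\,(2a\rho a^*-a^*a\rho-\rho a^*a),\tag{1.1}$$

$$H=-\Delta\,(a^*a+\sigma_+\sigma_-)+g\,(a^*\sigma_-+a\sigma_+)+\mathcal E\,(a+a^*).$$

For weak drive, the anharmonic spectrum of $H$ keeps the cavity almost empty. This is the photon blockade. Building on [AC91], Carmichael [Car15] argued from numerics and mean-field theory that the blockade breaks down by a phase transition, which is of first order except at one critical point. The role of the thermodynamic limit is played by

$$\varepsilon:=(2\kappa/g)^2\to0,\qquad\text{with}\quad\lambda:=2\mathcal E/g>0\quad\text{and}\quad\beta:=\Delta/\kappa\quad\text{fixed}.$$

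The effect has since been observed in superconducting circuits [FDV+17, SHP+24], and it is a standard example of a dissipative phase transition.

The antiunitary map given by complex conjugation and $(-1)^{a^*a}$ reverses the sign of $\beta$, so we assume $\beta\ge0$. Mean-field theory yields bright states with $r_\pm^2/\varepsilon$ photons, where

$$r_\pm=\frac{\sqrt{(1+\beta^2)\lambda^2-1}\pm\beta}{1+\beta^2},\tag{1.2}$$

whenever these numbers are positive [Car15, KNV23]. For $\lambda>1$ both bright states exist. For

$$(1+\beta^2)^{-1/2}<\lambda<1\tag{1.3}$$

the bright state $r_+$ coexists with a dim state close to the vacuum.

This description leaves two questions open. First, it does not say which state the quantum system selects, and hence where the transition takes place. Simulations at finite $g/\kappa$ find a coexistence line well inside (1.3) [Car15, VDFD19, KNV23], but they also show the bright fraction dropping when $g$ grows at fixed $\lambda$ [VDFD19]. Second, mean-field theory says nothing about fluctuations in the dim state. Curtis et al. [CBY+21] studied these at resonance with an approximate rate equation and predicted $\langle a^*a\rangle\sim(1-\lambda^2)^{-1}$ as $\lambda\uparrow1$. There is rigorous work on the existence of the dynamics, see e.g. [KK26], but we know of none on the transition.

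Our main result is that *the transition takes place at $\lambda=1$ for every detuning*. For $\lambda<1$, in particular in all of (1.3), the stationary states satisfy

$$\sup_{0<\varepsilon\le1}\operatorname{tr}(\rho_\varepsilon\,a^*a)<\infty .$$

For $\lambda>1$ they converge to a mixture of the two bright states, with weights proportional to the photon numbers. Thus

$$\lim_{\varepsilon\to0}\varepsilon\operatorname{tr}(\rho_\varepsilon\,a^*a)=\frac{r_+^4+r_-^4}{r_+^2+r_-^2}.\tag{1.4}$$

For $\beta>0$ we prove (1.4) outside a discrete set of $\lambda$. On that set we obtain only upper and lower bounds, but they suffice to show that the order parameter jumps by $4\beta^2/(1+\beta^2)^2$ at $\lambda=1$.

We also answer the second question. For every detuning, all limit points $n$ of $\operatorname{tr}(\rho_\varepsilon a^*a)$ as $\varepsilon\to0$ obey

$$n=\frac{5+O(\sqrt{1-\lambda^2})}{8\,(1-\lambda^2)^2}\qquad\text{as }\lambda\uparrow1.\tag{1.5}$$

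So the critical exponent of the mean photon number is $2$. The calculation in [CBY+21] drops transitions between the two ladders of dressed states, while ours keeps them. Finally, we show that in (1.3) the bright state decays exponentially, with mean lifetime $8/\kappa$ times its photon number.

We do not treat the line $\lambda=1$ itself, spontaneous emission, or the different limit in which $\Delta/g$ is fixed.

The proofs treat $\varepsilon$ as a semiclassical parameter. Since the coupling is linear in the field, symbols obey an exact differential equation in which the spin acts back on the oscillator. For closed systems and Weyl symbols, such an equation is derived in [GLT14, Section 3]. For the damped model, equations for quasiprobabilities are classical [ER91]. We expand this equation to second order with the usual corrections of adiabatic perturbation theory [PST03]. The outcome is a pair of planar flows coupled by rare jumps, a picture that goes back to [AC91]. The reduction fails at the vacuum, where the two ladders meet. There we use the exact equation, together with a positive commutator if $\lambda>1$ and with powers of $H$ if $\lambda<1$.

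Section 2 sets up the calculus. Section 3 states and proves the results on stationary states, using facts about the classical flows that are collected in Section 4. In Section 5 we apply the method to the time-dependent problem.

## 2 Phase space calculus

From now on $\kappa=1$ and $0<\varepsilon\le1$, so $g=2/\sqrt\varepsilon$ and $\mathcal E=\lambda/\sqrt\varepsilon$. Constants may depend on $\lambda$, $\beta$ and the test functions, but not on $\varepsilon$.

### 2.1 States and a priori bounds

A *solution* is a family of density matrices whose entries in the Fock basis are $C^1$ in $t\ge0$ and satisfy (1.1). Each of these equations involves finitely many entries. A *stationary state* is a constant solution. Our results hold for all of them, so uniqueness is not needed.

Put $N=a^*a+\sigma_+\sigma_-$. Observables evolve with the generator $i[H,\cdot\,]+\mathcal D$, where

$$\mathcal D(B)=2a^*Ba-a^*aB-Ba^*a .$$

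**Lemma 2.1.**

(i) *Stationary states exist, and each satisfies $\operatorname{tr}(\rho\,(3/2)^N)\le e^{C/\varepsilon}$.*

(ii) *If $\rho(0)$ satisfies a bound of this form, then a solution exists, and every solution satisfies $\operatorname{tr}(\rho(t)(3/2)^N)\le(1+t)e^{C'/\varepsilon}$.*

**Proof.** Let $\Pi_m$ project onto $\{N=m\}$. Set $P_m=\operatorname{tr}(\rho\Pi_m)$, $T_m=1-\sum_{k\le m}P_k$ and $n_{m+1}=\operatorname{tr}(\rho\,a^*a\,\Pi_{m+1})\ge mP_{m+1}$. Only the drive and the damping change $N$, and they change it by one. By the Cauchy–Schwarz inequality,

$$\begin{aligned}\dot T_m&\le-2n_{m+1}+2\mathcal E\,|\operatorname{tr}(\rho\,\Pi_ma\Pi_{m+1})|\\&\le-2n_{m+1}+2\mathcal E\sqrt{P_mn_{m+1}}\le\mathcal E^2P_m-mP_{m+1}.\end{aligned}\tag{2.1}$$

For a stationary state this gives $P_{m+1}\le P_m/2$ when $m\ge2\lambda^2/\varepsilon$, which proves the bound in (i).

For (ii), multiply (2.1) by $\frac12(3/2)^m$ and sum over $m<M$. The left side becomes the derivative of $\operatorname{tr}(\rho\,(3/2)^{\min(N,M)})$. On the right, the coefficient of $P_k$ is nonpositive for $k\ge1+\frac32\mathcal E^2$. Hence this derivative is at most $e^{C/\varepsilon}$, uniformly in $M$.

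For existence, compress $a$ and $H$ to $\{N\le M\}$. The resulting finite-dimensional Lindblad equations have solutions and stationary states, and these still satisfy (2.1). The bounds just proved give tightness as $M\to\infty$, and a diagonal subsequence converges. ∎

### 2.2 The exact equation for symbols

Let $b=\sqrt\varepsilon\,a$, and let $|\alpha\rangle$ be the normalized eigenvector of $b$ with eigenvalue $\alpha=x+iy=re^{i\varphi}$. A *symbol* is a smooth function $A$ from $\mathbb C$ to the $2\times2$ matrices with polynomially bounded derivatives. Its anti-Wick quantization and the Husimi function of $\rho$ are

$$\operatorname{Op}(A)=\int|\alpha\rangle\langle\alpha|\otimes A(\alpha)\,\frac{d^2\alpha}{\pi\varepsilon},\qquad Q(\alpha)=\frac{\langle\alpha|\rho|\alpha\rangle}{\pi\varepsilon}.$$

Thus $Q(\alpha)$ is a nonnegative $2\times2$ matrix and $\operatorname{tr}(\rho\operatorname{Op}(A))=\int\operatorname{tr}(QA)$. The probability measure $dm=\operatorname{tr}Q\,d^2\alpha$ satisfies

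$$\int r^{2j}\,dm=\varepsilon^j\operatorname{tr}(\rho\,a^ja^{*j}),\qquad\int e^{r^2/3\varepsilon}\,dm=\operatorname{tr}\big(\rho\,(3/2)^{a^*a+1}\big).\tag{2.2}$$

By Lemma 2.1 there is an $R$, independent of $\varepsilon$, such that

$$\int_{r>R}r^k\,dm=O(\varepsilon^\infty)\qquad\text{for all }k.\tag{2.3}$$

This holds for stationary states. It also holds for the solutions of Lemma 2.1(ii), uniformly in $0\le t\le T/\varepsilon$ for fixed $T$. We only consider these two situations.

**Proposition 2.2.** *For every symbol, $\frac d{dt}\int\operatorname{tr}(QA)=\int\operatorname{tr}(Q\,\mathcal GA)$, where*

$$\begin{aligned}\mathcal GA={}&\frac{2i}\varepsilon[\alpha\sigma_++\bar\alpha\sigma_-,A]-i\beta[\sigma_+\sigma_-,A]+YA\\&-2i\sigma_-\partial_\alpha A+2i(\partial_{\bar\alpha}A)\sigma_++\frac\varepsilon2\nabla^2A\end{aligned}\tag{2.4}$$

*and $Y=-r\partial_r+\beta\partial_\varphi-\lambda\partial_y$. The contribution of $\mathcal D$ to $\mathcal G$ is $-r\partial_r+\frac\varepsilon2\nabla^2$.*

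**Proof.** The eigenvalue equation for $|\alpha\rangle$ and integration by parts give

$$\begin{aligned}b\operatorname{Op}(A)&=\operatorname{Op}(\alpha A),&b^*\operatorname{Op}(A)&=\operatorname{Op}(\bar\alpha A-\varepsilon\partial_\alpha A),\\\operatorname{Op}(A)\,b^*&=\operatorname{Op}(\bar\alpha A),&\operatorname{Op}(A)\,b&=\operatorname{Op}(\alpha A-\varepsilon\partial_{\bar\alpha}A).\end{aligned}\tag{2.5}$$

Insert these into $i[H,\cdot\,]+\mathcal D$, using

$$K:=\varepsilon H=2(b^*\sigma_-+b\sigma_+)+\lambda(b+b^*)-\beta(b^*b+\varepsilon\sigma_+\sigma_-).\tag{2.6}$$

The entries of $\operatorname{Op}(A)$ grow at most polynomially and those of $\rho$ decay exponentially. So all traces may be rearranged and differentiated term by term. ∎

For a scalar symbol $f$ the singular term in (2.4) is absent, and

$$\mathcal Gf=Yf-\sigma_x\partial_yf-\sigma_y\partial_xf+\tfrac\varepsilon2\nabla^2f.\tag{2.7}$$

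### 2.3 Reduction to the two ladders

For $\alpha\neq0$ define

$$\tau_1=e^{i\varphi}\sigma_++e^{-i\varphi}\sigma_-,\qquad\tau_2=\partial_\varphi\tau_1,\qquad\tau_3=-\sigma_z .$$

These matrices multiply like the Pauli matrices. For $s=\pm$, the projection $\pi_s=\frac12(1+s\tau_1)$ describes one ladder of dressed states. We put $dm_s=\operatorname{tr}(Q\pi_s)\,d^2\alpha$, so that $m=m_++m_-$.

With $\partial_\perp=r^{-1}\partial_\varphi$, the classical vector fields on $\mathbb C\setminus\{0\}$ are $X_s=Y-s\partial_\perp$. Their equations of motion read

$$\dot r=-r-\lambda\sin\varphi,\qquad r\dot\varphi=\beta r-s-\lambda\cos\varphi.\tag{2.8}$$

**Proposition 2.3.** *Let $f_\pm$ be real scalar symbols which equal one and the same constant near $0$. Put $Z=\operatorname{supp}df_+\cup\operatorname{supp}df_-$ and $Z'=\operatorname{supp}(f_+-f_-)$. There is a symbol $A$ such that $J=\int\operatorname{tr}(QA)$ satisfies $J=\sum_s\int f_s\,dm_s+O(\varepsilon)$ and*

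$$\dot J=\sum_s\int\Big(X_sf_s+\frac\varepsilon{8r^2}(f_{-s}-f_s)\Big)dm_s+O\big(\varepsilon\,m(Z)+\varepsilon^2m(Z')\big)+O(\varepsilon^\infty).\tag{2.9}$$

**Proof.** Write $A=c_0+c_1\tau_1+c_2\tau_2+c_3\tau_3$ with real coefficients, and let $\gamma=\lambda\cos\varphi/r$. We have

$$-2i\sigma_-\partial_\alpha=-\tfrac i2(\tau_1+i\tau_2)(\partial_r-i\partial_\perp),$$

and the next term in (2.4) is the adjoint of this one. Using $\partial_\varphi\tau_2=-\tau_1$, the four components of (2.4) are

$$\begin{aligned}
(\mathcal GA)_0&=Yc_0-\partial_\perp c_1+(\partial_r+\tfrac1r)c_2+\tfrac\varepsilon2\nabla^2c_0,\\
(\mathcal GA)_1&=Yc_1+\gamma c_2-\partial_\perp(c_0-c_3)+\tfrac\varepsilon2\big(\nabla^2c_1-\tfrac{c_1}{r^2}-\tfrac2r\partial_\perp c_2\big),\\
(\mathcal GA)_2&=\tfrac{4r}\varepsilon c_3+Yc_2-\gamma c_1+\partial_r(c_0-c_3)+\tfrac\varepsilon2\big(\nabla^2c_2-\tfrac{c_2}{r^2}+\tfrac2r\partial_\perp c_1\big),\\
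(\mathcal GA)_3&=-\tfrac{4r}\varepsilon c_2+Yc_3-\partial_\perp c_1+(\partial_r+\tfrac1r)c_2+\tfrac\varepsilon2\nabla^2c_3 .
\end{aligned}$$

With $v=\frac12(f_+-f_-)$, choose

$$c_0=\frac{f_++f_-}2,\qquad c_1=\Big(1+\frac\varepsilon{8r^2}\Big)v,$$

$$c_2=-\frac{\varepsilon\,\partial_\perp v}{4r}+\varepsilon^2\tilde c_2,\qquad c_3=\frac{\varepsilon(\gamma v-\partial_rc_0)}{4r}+\varepsilon^2\tilde c_3 .$$

The terms of order $1$ in $(\mathcal GA)_2$ and $(\mathcal GA)_3$ cancel. The terms of order $\varepsilon$ equal $4r\tilde c_3$ and $-4r\tilde c_2$, respectively, plus expressions that are linear in $v$ and in derivatives of $f_\pm$. We choose $\tilde c_2,\tilde c_3$ so that these cancel too. Outside $Z\cup Z'$, and in particular near $0$, the symbol $A$ is scalar and locally constant. There $\mathcal GA=0$.

The other two components give $(\mathcal GA)_0+s(\mathcal GA)_1=X_sf_s+O(\varepsilon)$ everywhere. Outside $Z$, both $c_0$ and $v$ are locally constant. There $(\mathcal GA)_0=O(\varepsilon^2)$ and

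$$(\mathcal GA)_1=\varepsilon v\Big(Y\frac1{8r^2}+\frac{\partial_\perp\gamma}{4r}-\frac1{2r^2}\Big)+O(\varepsilon^2)=-\frac{\varepsilon v}{4r^2}+O(\varepsilon^2),$$

because $Yr=-r-\lambda\sin\varphi$ and $\partial_\perp\gamma=-\lambda\sin\varphi/r^2$. Now observe that

$$-\frac{v\tau_1}{4r^2}=\sum_s\frac{f_{-s}-f_s}{8r^2}\,\pi_s .$$

The remainders are uniform on $r\le R$ and grow at most polynomially in $r$. Proposition 2.2 and (2.3) finish the proof. ∎

Thus, away from the origin, mass moves along $X_s$ and changes ladder at the rate $\varepsilon/(8r^2)$.

## 3 Stationary states

In this section $\rho_\varepsilon$ is any family of stationary states, so the left side of (2.9) vanishes. We will use the following facts and test functions. The facts are proved in Section 4.

*Cutoffs at the origin.* Let $\lambda<1$ and $\ell_s=2r(1+s\lambda\cos\varphi)-s\beta r^2$. There is an $r_0>0$ such that

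$$(1-\lambda)r\le\ell_s\le5r,\qquad X_s\ell_s\le-\tfrac12\ell_s\qquad\text{for }0<r\le r_0.\tag{3.1}$$

Moreover,

$$\ell_-\ge2(1-\lambda)r,\qquad X_-\ell_-\le-\ell_-\qquad\text{for all }r>0.\tag{3.2}$$

Let $F$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ on $[(1-\lambda)r_0/2,\infty)$. Then $F(\ell_s)$, extended by $1$ for $r\ge r_0$, is smooth and satisfies $X_sF(\ell_s)\le0$.

*Bumps at a sink.* If $r_s>0$ in (1.2) and the square root is positive, then $X_s$ has a sink $\alpha_s$ with $|\alpha_s|=r_s$. Hence there is a positive definite quadratic form $\psi_s$ in $\alpha-\alpha_s$ with $X_s\psi_s<0$ on a small punctured ellipse $\{0<\psi_s<\eta_0\}$ away from the origin.

A *bump* is a smooth nonincreasing function $\xi$ of $\psi_s$ which equals $1$ near $\alpha_s$ and has compact support in the ellipse. It satisfies $X_s\xi\ge0$. On any given compact subset of the punctured ellipse we can arrange $X_s\xi>0$.

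**Theorem 3.1 (Persistence of the blockade).** *Let $\lambda<1$.*

(i) *For every $\varrho>0$ we have $m(r\ge\varrho)=O(\varepsilon^\infty)$.*

(ii) *For every $j\in\mathbb N$ we have $\sup_\varepsilon\operatorname{tr}(\rho_\varepsilon(a^*a)^j)<\infty$.*

**Proof.** (i) We first show that small annuli carry almost no mass. Put $\varrho_n=r_0((1-\lambda)/10)^n$. We claim that

$$m(\mathcal A)=O(\varepsilon^n)\quad\text{for every compact }\mathcal A\subset\{0<r<\varrho_n\}.\tag{3.3}$$

This is trivial for $n=0$. Assume it for $n$, and let $\mathcal A\subset\{0<r<\varrho_{n+1}\}$ be compact. By (3.1), the values of $\ell_\pm$ on $\mathcal A$ form a compact subset of $(0,(1-\lambda)\varrho_n/2)$. Choose $F$ with $F'>0$ on this set and $F=1$ on $[(1-\lambda)\varrho_n/2,\infty)$.

Apply (2.9) to $f_s=F(\ell_s)$. Then $X_sf_s\le0$ everywhere, and $X_sf_s\le-c<0$ on $\mathcal A$. The set $Z\cup Z'$ is a compact subset of $\{0<r\le\varrho_n/2\}$. Hence

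$$c\,m(\mathcal A)\le C\varepsilon\,m(Z\cup Z')+O(\varepsilon^\infty)=O(\varepsilon^{n+1}),$$

which proves (3.3).

Now fix $n$ and $\varrho<\varrho_n$. Let $0\le\chi\le1$ be smooth, equal to $0$ for $r\le\varrho/2$ and to $1$ for $r\ge\varrho$. The annulus in between has mass $O(\varepsilon^n)$. Put $M_s=m_s(r\ge\varrho)$ and $M=M_++M_-$.

Taking $(f_+,f_-)=(0,\chi\ell_-)$ in (2.9) and using (3.2) gives

$$M_-\le C\varepsilon M+O(\varepsilon^n).$$

Next take $(f_+,f_-)=(\chi,0)$. Now $Z$ lies in the annulus, so after division by $\varepsilon$,

$$\int_{r\ge\varrho}\frac{dm_+-dm_-}{8r^2}=O(\varepsilon M)+O(\varepsilon^{n-1}).$$

With (2.3) this yields $M_+\le CM_-+C\varepsilon M+O(\varepsilon^{n-1})$. The two estimates imply $M=O(\varepsilon^{n-1})$. Since $n$ is arbitrary and $\varrho$ can be taken arbitrarily small, (i) follows.

(ii) The operator $K$ of (2.6) commutes with $H$, so $\operatorname{tr}(\rho_\varepsilon\mathcal D(K^{2j}))=0$.

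Give weight $1$ to $\alpha,\bar\alpha$ and weight $2$ to $\varepsilon$. The part of $K$ of weight $1$ has the symbol $k=2r\tau_1+2\lambda x$, and $k^2\ge4(1-\lambda)^2r^2$. The rest of $K$ has weight $2$. By (2.5), the symbol of $K^{2j}$ is a polynomial consisting of $k^{2j}$, of terms of weight $2j$ divisible by $\varepsilon$, and of terms of higher weight.

The operator $-r\partial_r+\frac\varepsilon2\nabla^2$ preserves weights. So for $r\le1$ the symbol of $\mathcal D(K^{2j})$ is bounded above by

$$-2j\,k^{2j}+C\varepsilon(r^2+\varepsilon)^{j-1}+C(r^2+\varepsilon)^{j+1/2}.$$

For $r\le\varrho$ with $\varrho$ small, Young's inequality bounds this by $-cr^{2j}+C\varepsilon^j$. The region $r>\varrho$ contributes $O(\varepsilon^\infty)$ by (i) and (2.3). Therefore $\int r^{2j}dm\le C\varepsilon^j$, and (2.2) gives (ii). ∎

The uniform moment bounds lead to an exact relation between photon number and atomic inversion.

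**Theorem 3.2 (Critical exponent).** *Let $\lambda<1$, and let $(n,\zeta)$ be a limit point of $(\operatorname{tr}(\rho_\varepsilon a^*a),\operatorname{tr}(\rho_\varepsilon\sigma_z))$ as $\varepsilon\to0$. Then*

$$n=\frac{\lambda^2\big(12-7\lambda^2+2(6-\lambda^2)\zeta\big)}{8(1-\lambda^2)^2},\qquad|\zeta|\le\sqrt{1-\lambda^2}.\tag{3.4}$$

*In particular, (1.5) holds.*

**Proof.** Write $a=(q+ip)/\sqrt2$ and set

$$u=\sigma_x+\lambda,\qquad D=qu-p\sigma_y,\qquad V=qp+pq,\qquad\omega^2=1-\lambda^2 .$$

Then $H=\sqrt{2/\varepsilon}\,D-\beta N$. By Theorem 3.1(ii) we may pass to a subsequence along which $\operatorname{tr}(\rho_\varepsilon B)$ has a limit $\langle B\rangle$ for every matrix-valued polynomial $B$ in $q,p$. Multiplying the stationarity equation by $\sqrt\varepsilon$ shows

$$\langle[D,B]\rangle=0\quad\text{for all such }B.\tag{3.5}$$

Let $e=\langle D^2\rangle$ and $U=\langle q^2u\rangle$. We have the commutators

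$$i[D,p]=-u,\qquad i[D,V]=-2(qu+p\sigma_y),\qquad i[D,qpq]=-q^2u-V\sigma_y .$$

Since $D^j[D,B]=[D,D^jB]$, they imply

$$\langle u\rangle=\langle D^2u\rangle=0,\qquad\langle Dqu\rangle=-\langle Dp\sigma_y\rangle=\frac e2,\qquad\langle V\sigma_y\rangle=-U.\tag{3.6}$$

In particular $\langle\sigma_x\rangle=-\lambda$. A Bloch vector has length at most one, so $|\zeta|\le\omega$.

Next let $D\circ B=\frac12(DB+BD)$. By (3.5), $\langle D\circ B\rangle=\langle DB\rangle$. Direct multiplication gives

$$\begin{aligned}D\circ\sigma_x&=\omega^2q+\lambda qu,&D\circ(q\sigma_x)&=\omega^2q^2+\lambda q^2u+\tfrac12\sigma_z,\\D\circ q&=q^2u-\tfrac12V\sigma_y,&D\circ(p\sigma_y)&=\tfrac\lambda2V\sigma_y-p^2-\tfrac12\sigma_z .\end{aligned}$$

Multiply the formula for $D\circ\sigma_x$ by $D$ and use (3.6). This gives $-\lambda e=\omega^2\langle Dq\rangle+\lambda e/2$. The formula for $D\circ q$ gives $\langle Dq\rangle=\frac32U$. Hence

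$$\langle Dq\rangle=-\frac{3\lambda e}{2\omega^2},\qquad U=-\frac{\lambda e}{\omega^2}.$$

Since $\langle Dq\sigma_x\rangle=e/2-\lambda\langle Dq\rangle$, the remaining two formulas now yield

$$\langle q^2\rangle=\frac{(1+4\lambda^2)e}{2\omega^4}-\frac\zeta{2\omega^2},\qquad\langle p^2\rangle=\frac e{2\omega^2}-\frac\zeta2.\tag{3.7}$$

It remains to find $e$. The large term of $H$ commutes with $D^2$, and $[N,D^2]=-[D,DN+ND]$. So stationarity and (3.5) imply $\langle\mathcal D(D^2)\rangle=0$. We have

$$D^2=q^2u^2+p^2-\lambda V\sigma_y+\sigma_z,$$

$$\mathcal D(q^2)=1-2q^2,\qquad\mathcal D(p^2)=1-2p^2,\qquad\mathcal D(V)=-2V .$$

Thus $\mathcal D(D^2)=-2(D^2-\sigma_z)+u^2+1$. As $u^2=2\lambda u+\omega^2$, we obtain $e=\zeta+1-\lambda^2/2$. Inserting this and (3.7) into $n=\frac12\langle q^2+p^2-1\rangle$ gives (3.4). ∎

For $\lambda>1$ both sinks $\alpha_\pm$ exist. Let $\Lambda_\beta$ be the set of those $\lambda>1$ for which the $X_-$-orbit of $\alpha_+$ runs into the origin. By Proposition 4.2, this set is empty if $\beta=0$. Otherwise it is bounded and can accumulate only at $1$.

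**Theorem 3.3 (The bright phase).** *Let $\lambda>1$.*

(i) *Every weak limit point of $Q\,d^2\alpha$ as $\varepsilon\to0$ has the form*

$$\sum_sw_s\,\pi_s(\alpha_s)\,\delta_{\alpha_s},\qquad w_++w_-=1,\qquad w_+\ge\frac{r_+^2}{r_+^2+r_-^2}.$$

(ii) *If $\lambda\notin\Lambda_\beta$, then $w_s=r_s^2/(r_+^2+r_-^2)$. Hence $Q\,d^2\alpha$ converges and (1.4) holds.*

**Proof.** By (2.3) we may pass to a subsequence along which $m\to\mu$ weakly on $\mathbb C$ and $m_s\to\mu_s$ vaguely on $\mathbb C\setminus\{0\}$. The limits are supported in $r\le R$. Let $\Psi_s^t$ be the flow of $(1+r^{-2})^{-1}X_s$. It is complete and fixes the origin, see Proposition 4.2.

Equation (2.9) with $f_{-s}=0$ gives $\int X_sf\,d\mu_s=0$ for all $f\in C_c^\infty(\mathbb C\setminus\{0\})$. So $(1+r^{-2})\mu_s$ is invariant under $\Psi_s^t$, and so is the support of $\mu_s$. Taking for $f$ a bump shows that $\mu_s$ vanishes on the punctured ellipse around $\alpha_s$.

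A point of the support other than $\alpha_s$ would therefore have a bounded orbit that does not converge to $\alpha_s$. Proposition 4.2(i) excludes this. Hence $\mu_s=w_s\delta_{\alpha_s}$.

To treat the origin, let $\chi\in C_c^\infty(\mathbb C)$ equal $1$ near $0$ and vanish near $\alpha_\pm$. By (2.7), on a small disc around $0$,

$$\mathcal G(y\chi)=-y+\beta x-\lambda-\sigma_x\le-\tfrac12(\lambda-1).$$

On the rest of $\operatorname{supp}\chi$, the symbol $\mathcal G(y\chi)$ is uniformly bounded and the mass tends to zero. Since $\int\operatorname{tr}(Q\,\mathcal G(y\chi))=0$, we get $\mu(\{0\})=0$, and thus $w_++w_-=1$. The off-diagonal parts $\pi_sQ\pi_{-s}$ vanish in the limit because $Q\ge0$ and $\alpha_+\ne\alpha_-$.

To find the weights, suppose that $\Psi_s^t(\alpha_{-s})\to\alpha_s$ as $t\to\infty$. Let $\xi$ be a bump at $\alpha_s$ and put $f=\xi\circ\Psi_s^T$. Then $f\in C_c^\infty(\mathbb C\setminus\{0\})$ and $X_sf\ge0$. For large $T$, the function $f$ equals $1$ near both $\alpha_+$ and $\alpha_-$, so $m(\operatorname{supp}df)\to0$.

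Equation (2.9) with $f_s=f$ and $f_{-s}=0$ now gives

$$0\ge\varepsilon\int\frac f{8r^2}\,(dm_{-s}-dm_s)+o(\varepsilon).$$

Dividing by $\varepsilon$ and passing to the limit, we find $w_s/r_s^2\ge w_{-s}/r_{-s}^2$. By Proposition 4.2(ii), this applies to $s=+$ always, which proves (i). It applies also to $s=-$ if $\lambda\notin\Lambda_\beta$, which proves the formula for the weights. Finally, (1.4) follows from (2.2) and (2.3). ∎

**Corollary 3.4 (Order of the transition).** *For $\lambda<1$ we have $\varepsilon\operatorname{tr}(\rho_\varepsilon a^*a)\to0$. For every $\lambda>1$, all limit points of this quantity lie in*

$$\Big[\frac{r_+^4+r_-^4}{r_+^2+r_-^2},\ r_+^2\Big].$$

*As $\lambda\downarrow1$, both endpoints tend to $4\beta^2/(1+\beta^2)^2$. For $\beta=0$ both equal $\lambda^2-1$.*

**Proof.** The first claim is contained in Theorem 3.1. For $\lambda>1$ the limit points are $w_+r_+^2+w_-r_-^2$ with $w_+$ as in Theorem 3.3(i). By (1.2), $r_-\to0$ and $r_+\to2\beta/(1+\beta^2)$ as $\lambda\downarrow1$. ∎

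## 4 Properties of the classical flows

The vector fields (2.8) are damped Hamiltonian vector fields for the energies

$$h_s=2r(s+\lambda\cos\varphi)-\beta r^2 .$$

Differentiation gives

$$X_sh_s=\beta r^2-h_s,\qquad\operatorname{div}X_s=-2.\tag{4.1}$$

**Proposition 4.1.**

(i) *For $\lambda<1$, the estimates (3.1) and (3.2) hold.*

(ii) *If $(1+\beta^2)\lambda^2>1$ and $r_s>0$, then $\alpha_s=r_s(\beta r_s-s-ir_s)/\lambda$ is a hyperbolic sink of $X_s$. For $\lambda>1$ it is the only zero of $X_s$, and $\alpha_+\neq\alpha_-$.*

**Proof.** (i) We have $\ell_s=sh_s$, so $X_s\ell_s=s\beta r^2-\ell_s$. This gives (3.2), and it gives (3.1) as soon as $\beta r_0\le(1-\lambda)/2$.

(ii) The zeros are given by $r=-\lambda\sin\varphi$ and $\beta r-s=\lambda\cos\varphi$, that is, by $r^2+(\beta r-s)^2=\lambda^2$. The larger root is $r_s$, and for $\lambda>1$ the other root is negative. The linearization at $\alpha_s$ has trace $-2$ and determinant

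$$1+\beta^2-s\beta/r_s=\sqrt{(1+\beta^2)\lambda^2-1}\,/\,r_s>0 .$$

Finally, $X_+-X_-$ vanishes nowhere. ∎

**Proposition 4.2.** *Let $\lambda>1$. The field $(1+r^{-2})^{-1}X_s$, set equal to zero at the origin, generates a complete $C^1$ flow $\Psi_s^t$ which is smooth on $\mathbb C\setminus\{0\}$.*

(i) *Every forward orbit converges to $\alpha_s$ or to $0$. If a point $\alpha\ne0$ has a bounded full orbit, its forward orbit converges to $\alpha_s$.*

(ii) *We have $\Psi_+^t(\alpha_-)\to\alpha_+$ as $t\to\infty$. If $\lambda\notin\Lambda_\beta$, then also $\Psi_-^t(\alpha_+)\to\alpha_-$. The set $\Lambda_0$ is empty. For $\beta>0$, the set $\Lambda_\beta$ is bounded and has no accumulation point in $(1,\infty)$.*

**Proof.** The field is $C^1$ and grows linearly, so it is complete. Forward orbits are bounded because $X_sr\le\lambda-r$. Near the origin $X_s$ is bounded, and

$$X_sy=-y+\beta x-\lambda-s\cos\varphi\le-\tfrac12(\lambda-1).\tag{4.2}$$

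Hence an orbit that tends to $0$, in either time direction, reaches it in finite $X_s$-time along an arc of finite length.

(i) There is no periodic orbit and no loop from $0$ to $0$. Indeed, such an orbit would form a rectifiable Jordan curve tangent to $X_s$, enclosing a domain $\Omega$. Apply Green's theorem to $\chi(\alpha/\varrho)X_s$, where $\chi$ vanishes near $0$ and equals $1$ outside the unit disc. By (4.1) this gives $0=-2|\Omega|+O(\varrho)$, a contradiction for small $\varrho$.

We use the Poincaré–Bendixson theorem in the following form [Tes12, Section 7.3]. For a planar $C^1$ field with finitely many zeros, the limit set of a bounded half-orbit is a zero, a periodic orbit, or a union of zeros and orbits joining them.

A forward limit set containing the sink $\alpha_s$ equals $\{\alpha_s\}$. The backward limit set of a point other than $\alpha_s$ cannot contain $\alpha_s$. The only remaining possibility for a limit set is $\{0\}$. Since no orbit other than the origin tends to $0$ in both directions, (i) follows.

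(ii) By (i), we only need to decide whether the orbits hit the origin, where $h_s=0$. Along an $X_s$-orbit, (4.1) gives

$$\frac d{dt}(e^th_s)=\beta e^tr^2 .$$

Also $h_s(\alpha_s)=\beta r_s^2$ and $h_+-h_-=4r$. Thus $h_+(\alpha_-)>0$, and the $X_+$-orbit of $\alpha_-$ never hits the origin.

The $X_-$-orbit of $\alpha_+$ starts with energy $\eta(\lambda)=r_+(\beta r_+-4)$. It avoids the origin if $\beta=0$, or if $\beta>0$ and $\eta(\lambda)\ge0$. What remains is the case

$$\beta>0,\qquad1<\lambda<\lambda_*:=\sqrt{9+16/\beta^2}.$$

In polar coordinates, the field $rX_-$ reads

$$\dot r=-r(r+\lambda\sin\varphi),\qquad\dot\varphi=\beta r+1-\lambda\cos\varphi ,$$

and it is analytic in $(r,\varphi,\lambda)$ across $r=0$. By (4.2), an orbit that hits the origin eventually has $0<\varphi<\pi$. On this interval $1-\lambda\cos\varphi$ is increasing, with a single zero $\varphi_0$. So $\varphi\to\varphi_0$, since otherwise $\varphi$ would leave the interval.

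The point $(0,\varphi_0)$ is a saddle with eigenvalues $\pm\lambda\sin\varphi_0$, and its stable manifold is transversal to $r=0$. Hence exactly one orbit hits the origin. By the analytic stable manifold theorem, it depends analytically on $\lambda$.

Along this orbit $h_-<0$ and $X_-h_-=\beta r^2-h_->0$, so $h_-$ increases from $-\infty$ to $0$. The orbit therefore crosses each level $\eta<0$ once and transversally, at a point $z(\eta,\lambda)$ which is analytic in both variables. Along the rest of the orbit we have $\beta\int r^2dt\le|\eta|$. As the speed is locally bounded, $z(\eta,\lambda)\to0$ for $\eta\uparrow0$, locally uniformly in $\lambda$.

Now $\Lambda_\beta$ is the zero set of the analytic function

$$\lambda\mapsto z(\eta(\lambda),\lambda)-\alpha_+(\lambda)$$

on $(1,\lambda_*)$. This function tends to $-\alpha_+(\lambda_*)\neq0$ as $\lambda\uparrow\lambda_*$. Its zeros therefore have no accumulation point in $(1,\lambda_*]$. ∎

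## 5 The decay of the bright state

In the region (1.3), the bright state is a sink of the classical flow, yet by Theorem 3.1 it carries no stationary weight. Its lifetime has been studied with quantum trajectories and in experiments [VDFD19, SHP+24, Mav26]. Proposition 2.3 yields the exact asymptotic law.

**Theorem 5.1 (Lifetime).** *Assume (1.3) and put $\Gamma=1/(8r_+^2)$. Let $\rho_\varepsilon(t)$ be a solution with $\rho_\varepsilon(0)=|\alpha_+\rangle\langle\alpha_+|\otimes\pi_+(\alpha_+)$. Then for every $\theta\ge0$, at time $t=\theta/\varepsilon$,*

$$m\longrightarrow e^{-\Gamma\theta}\delta_{\alpha_+}+(1-e^{-\Gamma\theta})\,\delta_0\qquad\text{weakly as }\varepsilon\to0 .$$

**Proof.** Lemma 2.1(ii) applies to the initial state. Fix $T$ and let $0\le\theta\le T$.

We begin with the ladder $s=-$. Let $G\ge0$ be smooth and convex, zero near $0$ and linear at infinity. By (3.2),

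$$X_-G(\ell_-)\le-\ell_-G'(\ell_-)\le-G(\ell_-).$$

So (2.9) for $(0,G(\ell_-))$ gives $\dot J\le-J+O(\varepsilon)$, with $J(0)\to0$. Varying $G$, we obtain

$$\sup_{\theta\le T}m_-(r\ge\varrho)\to0\quad\text{for every }\varrho>0.\tag{5.1}$$

Next apply (2.9) to $(f,0)$, where $f$ is a bump at $\alpha_+$ or a cutoff $F(\ell_+)$. In both cases $X_+f$ has a fixed sign, $J$ is bounded, and the other terms are $O(\varepsilon)$. Integrating over $0\le t\le T/\varepsilon$ gives

$$\int_0^Tm_+(\mathcal A)\,d\theta=O(\varepsilon)\tag{5.2}$$

for every compact set $\mathcal A$ in the punctured ellipse around $\alpha_+$, or in the punctured disc $\{0<r<\varrho_1\}$ from (3.3).

Now fix a bump $\xi$ and a cutoff $f=F(\ell_+)\ge\xi$ with $\operatorname{supp}df$ in that punctured disc. Let $J_\xi$ and $J_f$ belong to the pairs $(\xi,0)$ and $(f,0)$. We use (2.9), (5.1), (5.2) and the signs $X_+\xi\ge0\ge X_+f$. They give

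$$\frac{dJ_\xi}{d\theta}\ge-\Gamma J_\xi-\mathcal R(\theta),\qquad\frac{dJ_f}{d\theta}\le-\Gamma J_\xi+\mathcal R(\theta),\qquad\int_0^T|\mathcal R|\,d\theta\to0 .$$

Here (5.2) allowed us to replace $1/(8r^2)$ by $\Gamma$ on the support of $\xi$.

Both $J_\xi(0)$ and $J_f(0)$ tend to $1$. The first inequality gives $J_\xi\ge e^{-\Gamma\theta}-o(1)$. Inserting this into the second gives $J_f\le e^{-\Gamma\theta}+o(1)$. Since $\xi\le f$, both $\int\xi\,dm_+$ and $\int f\,dm_+$ converge to $e^{-\Gamma\theta}$. The supports of $\xi$ and of $1-f$ can be taken arbitrarily small, so together with (5.1) this proves the claim. ∎

In the original units, the mean lifetime is $8n_+/\kappa$, where $n_+=r_+^2/\varepsilon$ is the photon number of the bright state. At fixed $\lambda$ and $\beta$ it grows like $(g/\kappa)^2$.

For example, [VDFD19] simulates $g/\kappa=50$, $|\beta|=5$ and $\lambda=1/2$. There (1.2) gives $n_+\approx50$, as observed, and the asymptotic lifetime is about $400/\kappa$. The saddle of $X_+$ that separates the dim and the bright state lies at only about $6.5$ photons for these parameters. This suggests why such simulations still see both states. By Theorem 3.1, their stationary coexistence at any fixed $\lambda<1$ disappears in the thermodynamic limit.
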